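\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cen}{\operatorname{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The B\"achle--Sambale conjecture]
{The B\"achle--Sambale conjecture and the alternating groups}
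\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"achle and Sambale conjectured that the order of a finite group
annihilates the quotient of the ring of integers of its character field
by the subring generated by the character values. We disprove this at
every prime. The conjecture holds for large alternating groups, but fails
for some of their Sylow normalizers. We also show that the largest
exponent of this quotient among groups of order at most $N$ has logarithm
of exact order $(\log N)^2/\log\log\log N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\Irr(G)$ the set of its irreducible complex
characters. The entries of the character table of $G$ generate an abelian
number field $\Q(G)$. They are algebraic integers, but the ring that they
generate can be smaller than the ring of integers of $\Q(G)$. In 2020,
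A.~B\"achle and B.~Sambale~\cite{BS} studied how far apart these two rings
can be.

To describe their work, we write $\OO_G$ for the ring of integers of
$\Q(G)$ and set
$$\Lambda_G=\Z[\chi(g)\mid\chi\in\Irr(G),\ g\in G].$$
Then $\OO_G/\Lambda_G$ is a finite abelian group, and we denote its
exponent by $e(G)$. B\"achle and Sambale proved that every prime divisor
of $e(G)$ divides $|G|$, and that $e(G)$ is a proper divisor of $|G|$ when
$G\neq1$ is nilpotent. They conjectured that \emph{$e(G)$ is a proper
divisor of $|G|$ for every finite group $G\neq 1$}.

Besides the nilpotent groups, the evidence in~\cite{BS} consists of a
range of examples, including alternating groups of small degree. We know
of no later progress on the conjecture. For the alternating groups the
field itself is known: G.~R.~Robinson and J.~G.~Thompson~\cite{RT} showed
that, for $n\geq25$, it is generated by the square roots of
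$(-1)^{(q-1)/2}q$, where $q\neq n-2$ runs over the odd primes up to $n$.

Our starting point is the proof by O.~Brunat and R.~Nath~\cite{BN} of
Navarro's Galois refinement of the McKay conjecture for the alternating
groups. They view a Sylow normalizer as the even part of a direct product,
and observe that the irrationalities of the factors multiply. In
particular, a square root coming from the diagonal hooks of a partition
gets multiplied by a Gauss sum. They use this to follow the signs by which
Galois automorphisms act. We use it to follow divisibility. The Gauss sum
is divisible by $\sqrt p$, and a single Gauss sum is attached to many
independent square roots. A product of these square roots therefore enters
$\Lambda_G$ only after multiplication by a large power of $p$.

\begin{theorem}
\label{thm:local}
Let $p$ be an odd prime and $2\leq n<p$. Let $G$ be the normalizer in
$\Alt_{n+p}$ of a Sylow $p$-subgroup, so that $|G|_p=p$.
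\begin{enumerate}
\item If $p=17$ and $n=15$, then $e(G)_p=p^2$. In particular, the
B\"achle--Sambale conjecture is false.
\item For every $k\geq1$, one can choose $n$ and $p$ so that $p^k$ divides
$e(G)$.
\end{enumerate}
\end{theorem}

The alternating groups themselves behave quite differently. Put
\begin{equation}
\label{eq:Ep}
E_3=\{3,4,9,10,15\},\qquad E_5=\{5,6\},\qquad E_7=\{7\},
\end{equation}
and let $t_p(n)$ be the number of $m\in E_p$ such that $n-m$ is prime. The
next result is an integral version of the theorem of Robinson and
Thompson.

\begin{theorem}
\label{thm:global}
For all sufficiently large $n$,
$$e(\Alt_n)=\prod_{p\in\{3,5,7\}}p^{\lceil t_p(n)/2\rceil}.$$
In particular, $e(\Alt_n)$ divides $315$, and the conjecture holds for
$\Alt_n$.
\end{theorem}

The construction behind Theorem~\ref{thm:local} works with other groups in
place of $\sym_n$. It shows that the nilpotent case of the conjecture does
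not extend to supersolvable groups.

\begin{theorem}
\label{thm:solvable}
Let $p$ be a prime and $k\geq1$. Then there is a solvable group $G$ such
that $p^k$ divides $e(G)$, with $|G|_p=p$ if $p$ is odd and $|G|_p=4$ if
$p=2$. For odd $p$, the group $G$ can be chosen supersolvable.
\end{theorem}

Finally, we find the bound that should replace the conjectured one. It is
not polynomial in $|G|$.

\begin{theorem}
\label{thm:growth}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $N$,
$$c_1\frac{(\log N)^2}{\log\log\log N}\leq\max_{|G|\leq N}\log e(G)\leq
c_2\frac{(\log N)^2}{\log\log\log N}.$$
\end{theorem}

We proceed as follows. Section~\ref{sec:upper} contains an upper bound for
$e(G)$ that is valid for all finite groups.
\medskip

In Section~\ref{sec:local}, we recall from~\cite{BN} how irrationalities
multiply in a direct product. We then compute the $p$-part of
$\OO_G/\Lambda_G$ for the Sylow normalizers above, and deduce
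Theorem~\ref{thm:local}. Section~\ref{sec:global} treats the alternating
groups.
\medskip

In Section~\ref{sec:general}, we recast the argument of
Section~\ref{sec:local} in terms of conjugacy classes, allow cyclic
quotients of larger order, and prove Theorem~\ref{thm:solvable}. The proof
of Theorem~\ref{thm:growth} is completed in Section~\ref{sec:growth}.

\section{An upper bound for arbitrary groups}
\label{sec:upper}

We write $v_p$ for the $p$-adic valuation, $\Z_{(p)}$ for the localization
of $\Z$ at $p$, and $\Zb$ for the ring of all algebraic integers. The
number of distinct prime divisors of $n$ is denoted by $\omega(n)$.

Let $G$ be a finite group and $\mathcal G=\Gal(\Q(G)|\Q)$. For $k$ prime
to $|G|$, there is an element $\sigma_k\in\mathcal G$ such that
$$\sigma_k(\chi(g))=\chi(g^k)\quad\text{for all }\chi\in\Irr(G),\ g\in G.$$
The map $k\mapsto\sigma_k$ is a surjective homomorphism
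$(\Z/|G|\Z)^{\times}\to\mathcal G$. We say that $\sigma_k$ \emph{moves}
the class of $g$ if $g^k$ is not conjugate to $g$. This happens exactly
when $\sigma_k$ moves $\chi(g)$ for some $\chi$.

The use of column orthogonality in this problem comes from~\cite{BS}. Here
we apply it to several columns at once.

\begin{proposition}
\label{prop:columns}
Let $g_1,\ldots,g_r\in G$ be such that every non-trivial element of
$\mathcal G$ moves the class of some $g_i$. Then $e(G)$ divides
$\prod_{i=1}^r|\Cen_G(g_i)|$.
\end{proposition}

\begin{proof}
For $\sigma\in\mathcal G$, the sum
$\sum_{\chi}\chi(g_i)\sigma(\chi(g_i^{-1}))$ is zero if $\sigma$ moves the
class of $g_i$, and is $|\Cen_G(g_i)|$ otherwise. Hence, for
$\alpha\in\OO_G$,
\begin{align*}
\sum_{\chi_1,\ldots,\chi_r\in\Irr(G)}
&\Tr_{\Q(G)|\Q}\Big(\alpha\prod_i\chi_i(g_i^{-1})\Big)\prod_i\chi_i(g_i)\\
&=\sum_{\sigma\in\mathcal G}\sigma(\alpha)\prod_i\sum_{\chi\in\Irr(G)}
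\chi(g_i)\sigma(\chi(g_i^{-1}))
=\alpha\prod_i|\Cen_G(g_i)|.
\end{align*}
The traces are rational integers, so the left-hand side lies in
$\Lambda_G$.
\end{proof}

\begin{corollary}
\label{cor:upper}
The integer $e(G)$ divides $|G|^{\rho}$, where
$$\rho=1+\sum_{p\,\mid\,|G|}\big(1+\omega(p-1)\big).$$
In particular, the upper bound of Theorem~\ref{thm:growth} holds.
\end{corollary}

\begin{proof}
Let $\mathcal S$ be the subgroup of $\mathcal G$ generated by the elements
of prime order. Its composition length is the sum of the ranks of the
Sylow subgroups of $\mathcal G$. Since $\mathcal G$ is a quotient of
$(\Z/|G|\Z)^{\times}$, this sum is at most $\rho$.

We choose $g_1,g_2,\ldots$ successively. As long as some non-trivial
element of $\mathcal S$ fixes the classes chosen so far, we add a class
that it moves. Each step makes the common stabilizer in $\mathcal S$
smaller, so the process stops after at most $\rho$ steps. The common
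stabilizer in $\mathcal G$ then has no element of prime order, and is
trivial. Proposition~\ref{prop:columns} gives the first assertion.

Now let $|G|\leq N$ with $N$ large, and put $z=(\log N)^{1/2}$. The primes
$p\leq z$ contribute $O(z\log z)$ to $\rho$. For $p>z$, the classical
estimate $\omega(n)=O(\log n/\log\log n)$ gives
$1+\omega(p-1)=O(\log p/\log\log z)$. As
$\sum_{p\mid|G|}\log p\leq\log N$, we obtain
$\rho=O(\log N/\log\log\log N)$. We conclude from
$\log e(G)\leq\rho\log N$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:columns}, $e(G)$ divides $|G|$ whenever a single
column of the character table generates $\Q(G)$. For $e(G)$ to be large,
the irrationalities of $G$ must be spread over many columns.
\end{remark}

\section{Alternating groups: the local case}
\label{sec:local}

\subsection{Difference characters}

Let $A$ be a finite group with a surjective homomorphism
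$\sgn:A\to\{\pm1\}$, and let $A^+$ be its kernel. If $\chi\in\Irr(A)$ and
$\chi\neq\chi\sgn$, then $\chi$ is irreducible on $A^+$. If
$\chi=\chi\sgn$, we call $\chi$ \emph{self-associate}, and its restriction
to $A^+$ is a sum $\chi^++\chi^-$ of two irreducible characters. Every
irreducible character of $A^+$ arises in one of these ways.

For self-associate $\chi$, the \emph{difference character} $\delta_\chi$
is the function equal to $\chi^+-\chi^-$ on $A^+$ and to $0$ elsewhere. It
is defined up to sign, and $\chi^{\pm}=(\chi\pm\delta_\chi)/2$ on $A^+$.
The following lemma is the principle that we take
from~\cite[\S3.1 and \S3.2]{BN}.

\begin{lemma}
\label{lem:product}
Let $A$ and $H$ be groups as above, and give $A\times H$ the product of
their sign characters. Let $\chi\in\Irr(A)$ and $\eta\in\Irr(H)$. Then
$\chi\otimes\eta$ is self-associate if and only if both $\chi$ and $\eta$
are. In this case, with a suitable labeling,
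$$\delta_{\chi\otimes\eta}(a,h)=\delta_\chi(a)\delta_\eta(h).$$
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\mathcal X$ be a representation
affording a self-associate character $\chi$. By Schur's lemma there is a
matrix $J$, unique up to sign, such that $J^2=1$ and
$J\mathcal X(a)J=\sgn(a)\mathcal X(a)$ for all $a$. Its eigenspaces afford
$\chi^+$ and $\chi^-$, and they are exchanged by the elements outside
$A^+$. Thus $\delta_\chi(a)=\Tr(J\mathcal X(a))$ for all $a\in A$. For
$\chi\otimes\eta$ we may take the tensor product of the matrices $J$
belonging to the two factors.
\end{proof}

We apply this to two families of groups. For an odd integer $m>0$, put
$m^*=(-1)^{(m-1)/2}m$. This is multiplicative in $m$, and
$m^*\equiv1\pmod4$. Let $\mathcal D(n)$ be the set of partitions of $n$
into distinct odd parts, and for $\mu\in\mathcal D(n)$ set
$$D_\mu=\prod_i\mu_i^*.$$
For $n\geq2$, the self-associate characters of $\sym_n$ are the
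$\chi_\lambda$ with $\lambda$ a symmetric partition. Taking diagonal hook
lengths gives a bijection $\lambda\mapsto\mu$ from these partitions onto
$\mathcal D(n)$. By a theorem of Frobenius~\cite[2.5.13]{JK},
\begin{equation}
\label{eq:frobenius}
\delta_{\chi_\lambda}(w)=
\begin{cases}
\pm\sqrt{D_\mu}&\text{if $w$ has cycle type $\mu$},\\
0&\text{otherwise},
\end{cases}
\end{equation}
and $\chi_\lambda(w)=\pm1$ in the first case.

Next, let $p$ be an odd prime and $H=\F_p\rtimes\F_p^{\times}\leq\sym_p$.
The sign character of $\sym_p$ restricts to the quadratic character of
$\F_p^\times$. The group $H$ has $p-1$ linear characters and one further
irreducible character $\xi$, which is integer-valued and self-associate.
The constituents $\xi^{\pm}$ are induced from $\F_p$ to $H^+$, and the
evaluation of the quadratic Gauss sum gives
\begin{equation}
\label{eq:gauss}
\delta_\xi(h)=
\begin{cases}
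\pm\sqrt{p^*}&\text{if $h$ is a non-trivial translation},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Character values of a Sylow normalizer}

Let $2\leq n<p$. A Sylow $p$-subgroup of $\Alt_{n+p}$ is generated by a
$p$-cycle, and its normalizer is
$$G=(\sym_n\times H)^+.$$
Let $\zeta$ be a primitive $(p-1)$th root of unity and $L=\Q(\zeta)$. Let
$W$ be the subgroup of $L^\times/L^{\times2}$ generated by the classes of
the integers $p^*D_\mu$ with $\mu\in\mathcal D(n)$. For $u\in W$, let
$d(u)$ be the least number of these generators whose product is $u$.

\begin{proposition}
\label{prop:structure}
The Sylow $p$-subgroup of $\OO_G/\Lambda_G$ is isomorphic to
$$\bigoplus_{u\in W}\big(\Z/p^{\lfloor d(u)/2\rfloor}\Z\big)^{[L:\Q]}.$$
\end{proposition}

\begin{proof}
The characters of $\sym_n\times H$ take their values in $\Z[\zeta]$. Since
$G$ maps onto $H$, the number $\zeta$ is a character value of $G$. By
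Lemma~\ref{lem:product}, (\ref{eq:frobenius}) and (\ref{eq:gauss}), the
non-zero values of the difference characters of $\sym_n\times H$ are, up
to sign, the numbers $\sqrt{p^*D_\mu}$. As $2$ is invertible in
$\Z_{(p)}$, we obtain
$$\Lambda_G\otimes\Z_{(p)}=B\big[\sqrt{p^*D_\mu}\mid\mu\in\mathcal
D(n)\big],\quad\text{where }B=\Z_{(p)}[\zeta].$$
By Kummer theory, $\Q(G)$ is the direct sum of the $L$-lines
$K_u=L\sqrt u$ for $u\in W$. These are the eigenspaces of the $2$-group
$\Gal(\Q(G)|L)$. Since $p$ is odd, both $\OO_G\otimes\Z_{(p)}$ and
$\Lambda_G\otimes\Z_{(p)}$ are the direct sums of their intersections with
the $K_u$. Write $\OO_u$ and $\Lambda_u$ for these intersections.

Let $x\in K_u$ be a product of $k$ of the numbers $\sqrt{p^*D_\mu}$. Since
$n<p$, no $D_\mu$ is divisible by $p$. Thus $x$ has valuation $k/2$ at
every prime above $p$, where $p$ has valuation $1$. The elements of
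$L^\times$ have integral valuations, because $p$ is unramified in $L$. It
follows that $\OO_u=p^{-\lfloor k/2\rfloor}Bx$. Hence $\OO_u$ is free of
rank one over $B$, and $Bx=p^{\lfloor k/2\rfloor}\OO_u$. As $\Lambda_u$ is
the sum of the modules $Bx$, it is equal to
$p^{\lfloor d(u)/2\rfloor}\OO_u$.
\end{proof}

\begin{example}
\label{ex:32}
Take $p=17$ and $n=15$, so that $G$ is a Sylow $17$-normalizer in
$\Alt_{32}$. The set $\mathcal D(15)$ has four elements:
$$\begin{array}{c|cccc}
\mu&(15)&(11,3,1)&(9,5,1)&(7,5,3)\\ \hline
D_\mu&-15&33&45&105
\end{array}$$
The odd squarefree parts of the numbers $17|D_\mu|$ are
$$3\cdot5\cdot17,\qquad3\cdot11\cdot17,\qquad5\cdot17,\qquad
3\cdot5\cdot7\cdot17.$$
Looking in turn at the primes $11$, $7$, $3$ and $5$, we see that they are
independent modulo rational squares. Only $2$ ramifies in
$L=\Q(e^{2\pi i/16})$, so the four generators form a basis of $W$. Thus
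$W$ has six elements with $d(u)=2$, four with $d(u)=3$ and one with
$d(u)=4$. Since $[L:\Q]=8$, the Sylow $17$-subgroup of $\OO_G/\Lambda_G$
is
$$(\Z/17\Z)^{80}\oplus(\Z/17^2\Z)^{8}.$$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (1) is Example~\ref{ex:32}. For part (2), let $n\geq4$, and let
$\mathcal P$ be the set of primes $q\neq n-2$ with $n/2<q\leq n$. By
Dirichlet's theorem there is a prime $p>n$ with $p\equiv-1\pmod q$ for all
$q\in\mathcal P$. The primes of $\mathcal P$ are then unramified in $L$.
So the parity of $v_q$ on non-zero rational numbers depends only on their
class in $L^\times/L^{\times2}$.

Each $p^*D_\mu$ is divisible by at most one prime of $\mathcal P$, and
only to the first power. For each $q\in\mathcal P$, one of
$$(q),\qquad(q,n-q),\qquad(q,n-q-1,1)$$
belongs to $\mathcal D(n)$. Let $u$ be the product of the corresponding
generators, one for each $q$. Then $u$ has odd valuation at every
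$q\in\mathcal P$, and therefore $d(u)\geq|\mathcal P|$. By
Proposition~\ref{prop:structure}, $p^{\lfloor|\mathcal P|/2\rfloor}$
divides $e(G)$. Finally, $|\mathcal P|$ tends to infinity with $n$.
\end{proof}

\section{Alternating groups: the global case}
\label{sec:global}

By~(\ref{eq:frobenius}), for $n\geq2$ we have
\begin{equation}
\label{eq:LambdaAn}
\Lambda_{\Alt_n}=\Z\Big[\frac{1+\sqrt{D_\mu}}{2}\;\Big|\;\mu\in\mathcal
D(n)\Big].
\end{equation}
Here the square roots are not tied to a Gauss sum, and for a given prime
$p$ we can reach almost all of them through partitions with no part
divisible by $p$.

\subsection{Partitions into distinct odd parts}

We extend~(\ref{eq:Ep}) by setting $E_p=\emptyset$ for primes $p\geq11$.

\begin{lemma}
\label{lem:parts}
Let $p$ be an odd prime and $m\geq0$ with $m\neq2$. The minimum of
$v_p(D_\nu)$ over $\nu\in\mathcal D(m)$ is $1$ if $m\in E_p$, and $0$
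otherwise.
\end{lemma}

\begin{proof}
For $m=0$ we take the empty partition. Suppose that $m$ is odd. If
$p\nmid m$, we take $(m)$. If $p\mid m$, we take $(m-4,3,1)$ when $p\geq5$
and $m\geq9$, and $(m-8,7,1)$ when $p=3$ and $m\geq21$.

Suppose that $m\geq4$ is even. If $p\nmid m-1$, we take $(m-1,1)$. If
$p\mid m-1$, we take $(m-3,3)$ when $p\geq5$ and $m\geq8$, and $(m-5,5)$
when $p=3$ and $m\geq16$.

None of these partitions has a part divisible by $p$, and the cases not
covered are exactly those with $m\in E_p$. For $m=3,4,5,6,7$, the only
element of $\mathcal D(m)$ is $(3)$, $(3,1)$, $(5)$, $(5,1)$, $(7)$
respectively. Moreover $\mathcal D(9)=\{(9),(5,3,1)\}$ and
$\mathcal D(10)=\{(9,1),(7,3)\}$, and $\mathcal D(15)$ is given in
Example~\ref{ex:32}. In each case the minimum is $1$.
\end{proof}

As in~\cite{RT}, we isolate a prime by completing it to a partition with
square parts. We use the following theorem of Birch~\cite{Birch}: if
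$a,b>1$ are coprime integers, then every sufficiently large integer is a
sum of distinct numbers of the form $a^ib^j$ with $i,j\geq0$. Applying it
to the pairs $(9,25)$ and $(49,121)$, we obtain an integer $M\geq16$ with
the following property.
\begin{equation}
\label{eq:birch}
\parbox{0.8\textwidth}{For every prime $p$, every integer $m\geq M$ is a
sum of distinct odd squares that are prime to $p$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:global}}

Let $n\geq2M$, and write $\Lambda=\Lambda_{\Alt_n}$ and
$\OO=\OO_{\Alt_n}$.

We first show that $e(\Alt_n)$ is odd. By~(\ref{eq:LambdaAn}), the ring
$\Lambda\otimes\Z_{(2)}$ is a quotient of the tensor product of the
algebras
$$\Z_{(2)}[X]\big/\big(X^2-X+(1-D_\mu)/4\big).$$
These are \'etale over $\Z_{(2)}$, since their discriminants $D_\mu$ are
odd. Their tensor product is therefore a product of Dedekind domains, each
finite over $\Z_{(2)}$. A quotient that is a domain of characteristic zero
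is one of the factors. Hence $\Lambda\otimes\Z_{(2)}$ is integrally
closed, and equals $\OO\otimes\Z_{(2)}$.

Now fix an odd prime $p$, and put
$$\Lambda'=\Lambda\otimes\Z_{(p)}=\Z_{(p)}\big[\sqrt{D_\mu}\mid
\mu\in\mathcal D(n)\big].$$
Let $\Pi$ be the set of odd primes $q\leq n$ with $q\neq n-2$. Every prime
divisor of a $D_\mu$ lies in $\Pi$, because $\mathcal D(2)$ is empty. Call
$q\in\Pi$ \emph{exceptional} if $n-q\in E_p$. We claim that $\Lambda'$ is
generated over $\Z_{(p)}$ by the numbers
\begin{equation}
\label{eq:generators}
\sqrt{q^*}\quad(q\in\Pi\text{ not exceptional}),\qquad
\sqrt{p^*q^*}\quad(q\in\Pi\text{ exceptional}).
\end{equation}

Let $q\in\Pi$. Suppose first that $q\leq n-M$, so that $q$ is not
exceptional. By~(\ref{eq:birch}), there is $\mu\in\mathcal D(n)$
consisting of $q$ and of squares prime to $p$. Hence
$\sqrt{q^*}\in\Lambda'$, and it is a unit of $\Lambda'$ if $q\neq p$.

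Suppose next that $q>n-M$. Choose $\nu\in\mathcal D(n-q)$ attaining the
minimum in Lemma~\ref{lem:parts}. Its parts are smaller than $M$, and
$M\leq n-M<q$. So adding the part $q$ to $\nu$ gives an element of
$\mathcal D(n)$, and $\sqrt{q^*D_\nu}\in\Lambda'$. The previous paragraph
applies to all prime divisors of $D_\nu$, so we may cancel those different
from $p$. We obtain $\sqrt{q^*}\in\Lambda'$ if $q$ is not exceptional, and
$\sqrt{p^*q^*}\in\Lambda'$ if it is.

Conversely, let $\mu\in\mathcal D(n)$. If no exceptional prime divides
$D_\mu$, then $\sqrt{D_\mu}$ is, up to sign, a product of generators of
the first kind. If an exceptional prime $q$ divides $D_\mu$, then $q$ is a
part of $\mu$, since $q>n/2$. The other parts have sum $n-q\in E_p$, so
one of them is divisible by $p$ and none is divisible by an exceptional
prime. Thus $\sqrt{D_\mu}$ is again a product of
generators~(\ref{eq:generators}), up to sign. This proves the claim.

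If exceptional primes exist, then $p\leq7$, and $p$ is a non-exceptional
element of $\Pi$. So in all cases $\Q(\Alt_n)$ is generated by the
$\sqrt{q^*}$ with $q\in\Pi$. For $S\subseteq\Pi$, put
$x_S=\prod_{q\in S}\sqrt{q^*}$. Since $p$ is odd and $x_S^2$ is
squarefree, the decomposition into Galois eigenspaces shows that the $x_S$
form a basis of $\OO\otimes\Z_{(p)}$.

Let $j(S)$ be the number of exceptional primes in $S$. Put
$\epsilon(S)=1$ if $p\in S$, and $\epsilon(S)=0$ otherwise. A monomial in
the generators~(\ref{eq:generators}) that lies in $\Q x_S$ contains at
least $j(S)$ factors $\sqrt{p^*}$, and the number of these factors has the
parity of $\epsilon(S)$. The least number satisfying both conditions
occurs. Therefore
$$\Lambda'=\bigoplus_{S\subseteq\Pi}p^{\lceil(j(S)-\epsilon(S))/2\rceil}
\,\Z_{(p)}\,x_S.$$
The largest exponent is $\lceil t_p(n)/2\rceil$ for $p\leq7$, and $0$ for
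$p\geq11$. This is the stated formula. Considering the parity of $n$, we
see that $t_3(n)\leq3$, $t_5(n)\leq1$ and $t_7(n)\leq1$. Hence $e(\Alt_n)$
divides $315$.\qed

\begin{remark}
In particular, for large $n$ the character values of $\Alt_n$ generate the
full ring of integers if and only if $n-m$ is composite for every
$m\in\{3,4,5,6,7,9,10,15\}$. This holds for a set of integers $n$ of
density one. We have not made the bound $2M$ explicit.
\end{remark}

\section{Counterexamples at every prime}
\label{sec:general}

\subsection{A congruence criterion}

The next lemma gives a lower bound for $e(G)$ that does not require
knowledge of the character table.

\begin{lemma}
\label{lem:criterion}
Let $G$ be a finite group, $p$ a prime and $b>0$ a rational number. Let
$\tau_1,\ldots,\tau_s$ be non-trivial elements of $\Gal(\Q(G)|\Q)$ of
order prime to $p$. Assume that
\begin{enumerate}
\item each conjugacy class of $G$ is moved by at most one $\tau_j$;
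\item $\tau_j(\chi(g))-\chi(g)\in p^b\Zb$ for all $j$, $\chi\in\Irr(G)$
and $g\in G$.
\end{enumerate}
Then $v_p(e(G))\geq\lfloor sb\rfloor$.
\end{lemma}

\begin{proof}
Let $n_j$ be the order of $\tau_j$, and consider the commuting operators
$$N_j=1+\tau_j+\cdots+\tau_j^{n_j-1},\qquad
\Delta=\prod_{j=1}^s(n_j-N_j).$$
By (2), $\tau_j$ acts trivially on $\Lambda_G/(\Lambda_G\cap p^b\Zb)$, so
$n_j-N_j$ maps $\Lambda_G$ into $p^b\Zb$. By (1), any product of character
values can be written as $x_0x_1\cdots x_s$, where $x_i\in\Lambda_G$ is
fixed by $\tau_j$ whenever $i\neq j$. Then
$$\Delta(x_0x_1\cdots x_s)=x_0\prod_{j=1}^s(n_j-N_j)(x_j).$$
Hence $\Delta(\Lambda_G)\subseteq p^{sb}\Zb$.

Let $\Theta$ be the set of $\theta\in\OO_G$ with $N_j\theta=0$ for all
$j$. For each $j$, choose a character value $y_j$ moved by $\tau_j$. It is
fixed by the other $\tau_i$, so $\prod_j(\tau_j(y_j)-y_j)$ is a non-zero
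element of $\Theta$. Dividing it by a suitable power of $p$, we obtain
$\theta\in\Theta$ with $\theta\notin p\OO_G$. Since
$e(G)\theta\in\Lambda_G$, we have
$$n_1\cdots n_s\,e(G)\,\theta=\Delta(e(G)\theta)\in p^{sb}\Zb.$$
The $n_j$ are prime to $p$. If $v_p(e(G))\leq sb-1$, it follows that
$\theta\in p\OO_G$, a contradiction. So $v_p(e(G))>sb-1$.
\end{proof}

\subsection{Products with an affine group}
\label{subsec:affine}

Let $Q>1$ be a squarefree integer and $R=\Z/Q\Z$. Extending the notation
of Section~\ref{sec:local}, we consider finite groups $A$ given with a
surjective homomorphism $\pi:A\to R$, and write $A^+=\ker\pi$. For two
such groups, we put
$$(A\times H)^+=\{(a,h)\in A\times H\mid\pi(a)+\pi(h)=0\}.$$

Let $p$ be a prime. We work in one of the following two cases.
\begin{enumerate}
\item[(I)] $p$ is odd, $Q=2$, $F=\F_p$ and $b=1/2$.
\item[(II)] $Q$ divides $p+1$, $F=\F_{p^2}$ and $b=1$.
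\end{enumerate}
In both cases $p\nmid Q$. Let $H=F\rtimes F^\times$, and let $\pi:H\to R$
be inflated from a surjection $F^\times\to R$, whose kernel we denote by
$U$.

A non-trivial translation has centralizer $F\leq H^+$. An element
$h\in H$ that is not a translation lies in a conjugate of $F^\times$, so
$\pi(\Cen_H(h))=R$. The following property of Gaussian periods is
classical; compare~\cite{BMW} for case (II).

\begin{lemma}
\label{lem:periods}
If $\eta\in\Irr(H^+)$ and $h,h'$ are non-trivial translations, then
$\eta(h)-\eta(h')\in p^b\Zb$.
\end{lemma}

\begin{proof}
We may assume that $F$ is not in the kernel of $\eta$. Then $\eta$ is
induced from a non-trivial linear character $\lambda$ of $F$, and
$\eta(h)=\sum_{u\in U}\lambda(uh)$. In case (I), this sum is
$(-1\pm\sqrt{p^*})/2$. In case (II), the group $U$ contains
$\F_p^\times$, and the sum over each coset of $\F_p^\times$ is $p-1$ or
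$-1$. So $\eta(h)$ is a rational integer congruent to $-|U|/(p-1)$ modulo
$p$, whatever the choice of $h$.
\end{proof}

\begin{proposition}
\label{prop:fibre}
Let $A$ be a finite group with a surjection onto $R$. Let
$k_1,\ldots,k_s$ be integers prime to $|A|$ and congruent to $1$ modulo
$|H|$. Assume that
\begin{enumerate}
\item[(a)] $a^{k_j}$ is $A$-conjugate to $a$, for all $a\in A$ and all
$j$;
\item[(b)] for each $a\in A^+$, there is at most one $j$ such that
$a^{k_j}$ is not $A^+$-conjugate to $a$;
\item[(c)] for each $j$, there is $a\in A^+$ such that $a^{k_j}$ is not
$A^+$-conjugate to $a$.
\end{enumerate}
Then $G=(A\times H)^+$ satisfies $v_p(e(G))\geq\lfloor sb\rfloor$.
\end{proposition}

\begin{proof}
We check that the automorphisms $\tau_j=\sigma_{k_j}$ of $\Q(G)$ satisfy
the hypotheses of Lemma~\ref{lem:criterion}. Let $g=(a,h)\in G$ and
$k=k_j$. By (a), $a^k=uau^{-1}$ for some $u\in A$. For any $t\in H$ with
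$\pi(t)=-\pi(u)$, we have $(u,t)\in G$, and hence
\begin{equation}
\label{eq:transfer}
g^k=(uau^{-1},h)\quad\text{is $G$-conjugate to}\quad(a,t^{-1}ht).
\end{equation}
If $h$ is trivial or is not a translation, we can take $t\in\Cen_H(h)$, so
$\tau_j$ fixes the class of $g$.

Assume that $h$ is a non-trivial translation. Then $a\in A^+$. Since
$\Cen_H(h)\leq H^+$, the element $g^k=(a^k,h)$ is $G$-conjugate to $g$ if
and only if $a^k$ is $A^+$-conjugate to $a$. So (b) gives condition (1) of
the lemma, and (c) shows that $\tau_j\neq1$. Moreover,
$a^{k^Q}=u^Qau^{-Q}$ with $u^Q\in A^+$. Thus $\tau_j^Q$ fixes every class,
and the order of $\tau_j$ is prime to $p$.

Finally, let $\chi\in\Irr(G)$. Its restriction to $A^+\times H^+$ is a sum
of characters $\alpha\otimes\eta$ with $\eta\in\Irr(H^+)$.
By~(\ref{eq:transfer}), $\tau_j(\chi(g))-\chi(g)$ is the sum of the
corresponding terms
$$\alpha(a)\big(\eta(t^{-1}ht)-\eta(h)\big).$$
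These lie in $p^b\Zb$ by Lemma~\ref{lem:periods}, which gives
condition (2).
\end{proof}

\subsection{A group of nilpotency class two}

We now construct groups $A$ to which Proposition~\ref{prop:fibre} applies.
Fix $r\geq1$, and let $e_1,\ldots,e_r$ be the standard basis of $R^r$. Let
$\mathcal M$ be the additive group of $r\times r$ matrices $X$ over $R$
such that, for $i\neq j$, the entry $X_{ij}$ depends only on $i-j$. The
diagonal entries are arbitrary. Let $\Gamma$ be the set
$\mathcal M\times R^r\times R^r$ with the product
$$(X,v,w)(X',v',w')=(X+X',\,v+v',\,w+w'+Xv').$$
This is a nilpotent group of order $Q^{5r-2}$, and the two elements on the
left commute if and only if $Xv'=X'v$. Define a homomorphism
$$\psi=(\psi_1,\ldots,\psi_r):\Gamma\to R^r,\qquad\psi_i(X,v,w)=X_{ii}.$$
The next proof adapts the familiar fact that the Toeplitz matrices form a
transitive space; see~\cite{DMR}.

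\begin{lemma}
\label{lem:gamma}
The following hold.
\begin{enumerate}
\item Let $\gamma\in\Gamma$ and let $q$ be a prime divisor of $Q$. Then
$\psi(\Cen_\Gamma(\gamma))$ contains $(Q/q)e_i$ for all but at most one
$i$.
\item The element $\gamma_i=(0,e_i,0)$ lies in $\ker\psi$, and $\psi_i$
vanishes on $\Cen_\Gamma(\gamma_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(X',v',w')$ commutes with $\gamma_i$, then $X'e_i=0$. This gives (2).

For (1), the Chinese remainder theorem allows us to assume that $Q=q$.
Write $\gamma=(X,v,w)$. Then $(X',0,0)$ commutes with $\gamma$ whenever
$X'v=0$. If $v$ has at most one non-zero coordinate, then the matrix unit
$X'$ with entry $1$ in position $(i,i)$ has this property for all but at
most one $i$.

Assume that $v$ has at least two non-zero coordinates. Let
$\mathcal M_0\subseteq\mathcal M$ consist of the matrices with zero
diagonal. A row vector $u$ annihilates $\mathcal M_0v$ if and only if
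$\sum_{i-j=k}u_iv_j=0$ for all $k\neq0$, that is, if and only if the
Laurent polynomial
$$\Big(\sum_iu_iz^i\Big)\Big(\sum_jv_jz^{-j}\Big)\in\F_q[z,z^{-1}]$$
is constant. The second factor is neither zero nor a unit, so this forces
$u=0$. Hence $\mathcal M_0v=\F_q^r$. For every diagonal matrix $D$, there
is therefore $X_0\in\mathcal M_0$ with $(D+X_0)v=0$. Thus
$\psi(\Cen_\Gamma(\gamma))=\F_q^r$.
\end{proof}

\subsection{Construction of the groups}

The group $\Gamma$ keeps the indices $i$ apart. When $Q$ is composite, we
also need to keep its prime divisors apart. Let $T$ be a finite group and
$\phi:T\to R$ a homomorphism. We call $(T,\phi)$ a \emph{separating pair}
for $Q$ if
\begin{enumerate}
\item[(S1)] for each $t\in T$, the group $\phi(\Cen_T(t))$ contains $Q/q$
for all but at most one prime $q\mid Q$;
\item[(S2)] for each prime $q\mid Q$, there is $t_q\in\ker\phi$ with
$\phi(\Cen_T(t_q))\subseteq qR$.
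\end{enumerate}
If $Q$ is prime, the trivial group gives a separating pair.

\begin{proposition}
\label{prop:construction}
Let $p$, $Q$, $H$ and $b$ be as in \S\ref{subsec:affine}, and let
$(T,\phi)$ be a separating pair for $Q$. Let $\ell_1,\ldots,\ell_r$ be
distinct primes that are congruent to $1$ modulo $Q$ and do not divide
$|T||H|$. Then there is a group $G$ with
$$|G|=\ell_1\cdots\ell_r\,Q^{5r-2}\,|T|\,|H|\quad\text{and}\quad
v_p(e(G))\geq\lfloor b\,r\,\omega(Q)\rfloor.$$
If $T=1$, then $G$ is solvable, and it is supersolvable in case {\rm(I)}.
\end{proposition}

\begin{proof}
Put $S=\Gamma\times T\times R$, and define $\Psi:S\to R^r$ by
$$\Psi(\gamma,t,c)=\psi(\gamma)+(\phi(t)+c)(e_1+\cdots+e_r).$$
Choose injective homomorphisms $\iota_i:R\to(\Z/\ell_i\Z)^\times$. Let $V$
be a cyclic group of order $\ell_1\cdots\ell_r$, and let $x\in S$ act on
its subgroup of order $\ell_i$ by raising to the power
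$\iota_i(\Psi_i(x))$. Set $A=V\rtimes S$, and let $\pi:A\to R$ be the
projection onto the last factor of $S$. Then
$A^+=V\rtimes(\Gamma\times T)$, and $G=(A\times H)^+$ has the stated
order.

For $1\leq i\leq r$ and a prime $q\mid Q$, choose an integer $k_{i,q}$
that is congruent to $\iota_i(Q/q)$ modulo $\ell_i$, and to $1$ modulo
$|S||H|\prod_{j\neq i}\ell_j$. We verify the hypotheses of
Proposition~\ref{prop:fibre} for these $r\,\omega(Q)$ integers.

Since $|V|$ and $|S|$ are coprime, every element of $A$ is conjugate under
$V\leq A^+$ to an element $a=yx$ with $x=(\gamma,t,c)\in S$ and
$y\in\Cen_V(x)$. Then $a^{k_{i,q}}=y^{k_{i,q}}x$. So any
$x'\in\Cen_S(x)$ with $\Psi(x')=(Q/q)e_i$ conjugates $a$ to $a^{k_{i,q}}$.

By Lemma~\ref{lem:gamma}(1), for each $q$ the group $\Psi(\Cen_S(x))$
contains all but at most one of the vectors $(Q/q)e_i$. It also contains
their sum, which is the image of the central element $(1,1,Q/q)$. Hence it
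contains all of them, and (a) holds.

Suppose that $a\in A^+$. The group
$\Psi(\Cen_\Gamma(\gamma)\times\Cen_T(t))$ still contains, for each $q$,
all but at most one of the vectors $(Q/q)e_i$. By (S1), it contains their
sum for all but at most one $q$. So it contains $(Q/q)e_i$ for all but at
most one pair $(i,q)$, and (b) holds.

For (c), let $x=(\gamma_i,t_q,0)$ and let $y$ generate $V$. As
$\Psi(x)=0$, the element $x$ centralizes $V$. Suppose that an element of
$A^+$ conjugates $yx$ to $y^{k_{i,q}}x$. Comparing the parts of order
prime to $|V|$, we see that it centralizes $x$. It therefore lies in
$V\rtimes(\Cen_\Gamma(\gamma_i)\times\Cen_T(t_q))$. By
Lemma~\ref{lem:gamma}(2) and (S2), it acts on the subgroup of order
$\ell_i$ through $\iota_i(qR)$. But $Q/q\notin qR$, because $Q$ is
squarefree. This contradiction proves (c), and the bound on $v_p(e(G))$
follows.

If $T=1$, then $A$ is an extension of a cyclic group by a nilpotent group,
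and so is supersolvable. The group $H$ is solvable, and it is
supersolvable in case (I). The last assertion follows, since
$G\leq A\times H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
We apply Proposition~\ref{prop:construction} with $T=1$. Suitable primes
$\ell_i$ exist by Dirichlet's theorem. For odd $p$, we use case (I) with
$r=2k$, and then $|G|_p=|H|_p=p$. For $p=2$, we use case (II) with $Q=3$
and $r=k$. Then $H\simeq\Alt_4$ and $|G|_2=4$.
\end{proof}

\begin{example}
Take $p=3$, $r=4$ and $\{\ell_i\}=\{5,7,11,13\}$ in case (I). We obtain a
supersolvable group $G$ of order $2^{19}\cdot3\cdot5\cdot7\cdot11\cdot13$
such that $9$ divides $e(G)$.
\end{example}

\section{The maximal order of the exponent}
\label{sec:growth}

\subsection{A separating pair from the symmetric group}

The proof of Theorem~\ref{thm:local} rested on the fact that a permutation
has at most one cycle longer than half its degree. The same fact provides
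separating pairs.

\begin{lemma}
\label{lem:separating}
Let $m\geq2$, and let $Q$ be the product of the primes $q$ with
$m<q\leq2m$. Then there is a separating pair $(T,\phi)$ for $Q$ with
$$|T|=Q^{\binom{2m}{m}}\,(2m)!.$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of subsets of size $m$ of $\{1,\ldots,2m\}$. Put
$T=R^\Omega\rtimes\sym_{2m}$, and let $\phi(f,w)$ be the sum of the values
of $f\in R^\Omega$.

Let $t=(f,w)\in T$. The characteristic function of a
$\langle w\rangle$-orbit on $\Omega$ commutes with $t$. Its image under
$\phi$ is the length of the orbit, which divides the order of $w$. Hence,
if a prime $q\mid Q$ does not divide the order of $w$, the subgroup
$\phi(\Cen_T(t))$ is not contained in $qR$, and so contains $Q/q$. At most
one prime in $(m,2m]$ divides the order of $w$. This proves (S1).

Now let $q\mid Q$ be prime, let $w$ be a $q$-cycle, and put $t_q=(0,w)$. A
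$w$-invariant subset of $\{1,\ldots,2m\}$ has either at least $q>m$
elements or at most $2m-q<m$ elements. So every
$\langle w\rangle$-orbit on $\Omega$ has length $q$. If $(f,w')$ commutes
with $t_q$, then $f$ is constant on these orbits, and
$\phi(f,w')\in qR$. This proves (S2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

By Corollary~\ref{cor:upper}, only the lower bound remains. We use the
following quantitative form of Linnik's
theorem~\cite[Corollary~18.8]{IK}. There are absolute constants
$\kappa\geq4$ and $c>0$ such that, if $Q$ is sufficiently large, $a$ is
prime to $Q$ and $y\geq Q^\kappa$, then at least $cy/(Q^{3/2}\log y)$
primes up to $y$ are congruent to $a$ modulo $Q$.

Let $N$ be large, and put
$$x=\log N,\qquad m=\Big\lfloor\frac{\log x}{\kappa\log4}\Big\rfloor,
\qquad r=\Big\lfloor\frac{x}{20\log x}\Big\rfloor.$$
Let $Q$ and $T$ be as in Lemma~\ref{lem:separating}. Then $Q$ is odd, and
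$$m<Q\leq\binom{2m}{m}\leq4^m\leq x^{1/\kappa}\leq x^{1/4}.$$
In particular $\log|T|=o(x)$. Moreover, for every $y\geq x$, each of the
residue classes $1$ and $-1$ modulo $Q$ contains more than $y^{1/2}$
primes up to $y$.

Taking $y=N^{1/10}$, we find a prime $p\equiv-1\pmod Q$ with
$$N^{1/20}<p\leq N^{1/10}.$$
Let $H=\F_{p^2}\rtimes\F_{p^2}^\times$, as in case (II). Then
$|H|\leq N^{2/5}$, so $|H|$ has fewer than $3x/5$ prime divisors.

Taking $y=x^2$, we find more than $x$ primes $\ell\leq x^2$ with
$\ell\equiv1\pmod Q$. They satisfy $\ell>2Q>2m$, so they do not divide
$|T|$. We can therefore choose among them $r$ distinct primes
$\ell_1,\ldots,\ell_r$ that do not divide $|T||H|$.

Let $G$ be the group given by Proposition~\ref{prop:construction}. Then
$$\log|G|\leq2r\log x+\frac{5r}{4}\log x+o(x)+\frac{2x}{5}
\leq\Big(\frac1{10}+\frac1{16}+\frac25+o(1)\Big)x,$$
so $|G|\leq N$. On the other hand, by the prime number theorem, there is a
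constant $c'>0$ such that
$$\omega(Q)\geq\frac{m}{2\log m}\geq c'\frac{\log x}{\log\log x}.$$
It follows that
$$\log e(G)\geq r\,\omega(Q)\log p\geq
\Big\lfloor\frac{x}{20\log x}\Big\rfloor\cdot
\frac{c'\log x}{\log\log x}\cdot\frac{x}{20}
\geq c_1\frac{x^2}{\log\log x}$$
for a suitable constant $c_1>0$. Since $x=\log N$, this is the required
bound.\qed

\end{document}
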